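\documentclass{article}
\usepackage{amsmath,amssymb,times}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\EE}{\mathbb{E}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Winner-Enhancing Kohonen Maps in Any Dimension:\\
Maximal Mutual Information and Prescribed Magnification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known magnification laws of Kohonen maps, including the exponent $2/(3+\lambda)$ of the Winner-Relaxing family, are confined to one dimension and to special cases such as factorizing densities. We show that the continuum limit of the Winner-Enhancing map ($\lambda=-1$) can be solved in every dimension, for every smooth positive periodic density. The firing probabilities obey the porous medium equation, and the mutual information tends exponentially to its maximum. A local gain replaces the exponent one by any prescribed $\rho>0$. For $\lambda>-1$ there is no universal law beyond one dimension. For a variant in which the winner shares its enhancement with its neighbours, we prove the magnification law for the finite stochastic network started from an ordered state, with an error bound for every neuron.
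\end{abstract}

Kohonen's Self-Organizing Map \cite{kohonen82} represents an input space on a lattice of neurons. As in the sensory maps of the cortex, similar stimuli excite nearby neurons, and frequent stimuli occupy more neurons than rare ones. The second property is measured by the magnification law $M\propto P^\rho$, which relates the density $M$ of weight vectors to the density $P$ of stimuli. At $\rho=1$ all neurons fire equally often, and the winner carries the largest possible information about the stimulus.

For a chain of neurons, Ritter and Schulten \cite{ritter86} found the exponent $2/3$. Claussen \cite{claussen03} attached a parameter $\lambda$ to a winner term of Kohonen \cite{kohonen91} and derived the exponent $2/(3+\lambda)$ from the stationary continuum equation. This covers the range from $1/2$ to $1$, with the optimum at $\lambda=-1$. For lattices of higher dimension a universal law was not expected \cite{claussen05}, and the other methods of controlling the exponent of the Kohonen map have the same restriction \cite{villmann06,merenyi07}.

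The question is therefore whether a local rule with the usual nearest-neighbour winner can produce a prescribed magnification for multidimensional data with dependent components. It can. In any dimension, the rule
\[
\delta w_r=\eta\,J_s^{1/\rho-1}\,g(r-s)\,(2v-\bar w_s-w_r)
\]
yields $M\propto P^\rho$ for any $\rho>0$. Here $\bar w_s$ is the mean weight around the winner $s$, and $J_s$ is the volume element of the lattice at $s$, which drops out for $\rho=1$. We first solve the continuum dynamics, which for $\rho=1$ is also that of Claussen's unmodified rule (Theorem~\ref{t:cont}). We then show that $\lambda=-1$ is exceptional (Theorem~\ref{t:nogo}), and finally prove the law for the algorithm itself (Theorem~\ref{t:main}).

\section{The Kohonen Map on a Periodic Lattice}

The input space and the neural layer have the same dimension $d\ge1$ and periodic boundaries. Neurons sit at $r\in\Lambda=n^{-1}\mathbb Z^d$, and their weights $w_r\in\mathbb R^d$ satisfy $w_{r+j}=w_r+j$ for $j\in\mathbb Z^d$. There are thus $N=n^d$ distinct neurons. Stimuli $v$ are drawn independently from a probability density $P$ on $[0,1]^d$. We assume that its periodic extension is smooth ($C^\infty$) and positive. General bounded densities are treated at the end of Section~\ref{s:finite}.

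The winner $s\in\Lambda$ minimizes $|v-w_s|$, and Kohonen's rule is
\begin{equation}
\delta w_r=\eta\,g(r-s)(v-w_r),\qquad
g(x)=(2\pi\gamma^2)^{-d/2}e^{-|x|^2/2\gamma^2}.
\end{equation}
The neighbourhood extends over about $n\gamma$ lattice sites. Every learning rule is understood to be summed over the periodic copies $(v+j,s+j)$ of the stimulus and its winner. We write $G$ for convolution with $g$ on $\mathbb R^d$, and $H=1-G$. Integrals of periodic functions are taken over $[0,1]^d$.

\section{Magnification Factor and Mutual Information}

Let $\Omega_r$ be the Voronoi cell of $w_r$. The magnification factor, the firing probability and the mutual information between stimulus and winner are
\[
M_r=\frac1{N|\Omega_r|},\qquad p_r=\int_{\Omega_r}P,\qquad
I=-\sum_r p_r\ln p_r\le\ln N,
\]
where the sum runs over the $N$ distinct neurons.

Call a $C^2$ map $w:\mathbb R^d\to\mathbb R^d$ \emph{ordered} if $w(r)-r$ is periodic and $J=\det Dw>0$. Such a map is a proper local diffeomorphism, hence a diffeomorphism, and both it and its inverse are Lipschitz. The regular grid $w(r)=r$ is an example.

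Suppose that $w_r=w(r)$ for an ordered map. Every point lies within $C/n$ of a weight, so the winner of $v=w(\sigma)$ satisfies
\begin{equation}\label{e:winner}
|s-\sigma|\le C/n .
\end{equation}
Put $A=Dw(r)$. The rescaled cell $n(\Omega_r-w_r)$ and the central Voronoi cell $\Omega^0$ of the lattice $A\mathbb Z^d$ both lie in a fixed ball. Within this ball they are cut out by the inequalities $z\cdot z_j\le|z_j|^2/2$ with $j\in\mathbb Z^d$, $0<|j|\le C$. For $\Omega^0$ we have $z_j=Aj$, and for the rescaled cell $z_j=n(w_{r+j/n}-w_r)=Aj+O(1/n)$. Since $|Aj|$ is bounded below, the rescaled cell lies between $(1-C/n)\Omega^0$ and $(1+C/n)\Omega^0$. As $|\Omega^0|=\det A$, we obtain
\begin{equation}\label{e:cells}
M_r^{-1}=J(r)+O(1/n),\qquad Np_r=P(w(r))J(r)+O(1/n).
\end{equation}
The constants depend only on $d$, $P$, a $C^2$ bound for $w(r)-r$ and a lower bound for $J$. In the continuum, therefore, $M=1/J$.

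\section{The Shared Winner-Enhancing Algorithm}

Claussen's family is the case $a_s=1$ of
\begin{equation}\label{e:orig}
\delta w_r=\eta a_s\Big\{g(r-s)(v-w_r)
-\lambda\,\delta_{rs}\sum_{r'\ne s}g(r'-s)(v-w_{r'})\Big\}.
\end{equation}
We make two changes. The first is the gain
\begin{equation}
a_s=J_s^{1/\rho-1},\qquad
J_s=\det\big(n(w_{s+e_i/n}-w_s)\big)_{i=1}^d ,
\end{equation}
with $a_s=1$ if $J_s\le0$. Controlling magnification by a local learning rate is an idea of Bauer, Der and Herrmann \cite{bauer96}. The present gain uses only adjacent weights and needs no estimate of $P$.

The second change spreads the winner term over the neighbourhood. We include $r'=s$ in the sum and replace $\delta_{rs}$ by $g(r-s)/\sum_{r'}g(r'-s)$. This gives
\begin{equation}\label{e:shared}
\delta w_r=\eta a_s\,g(r-s)\{v-w_r-\lambda(v-\bar w_s)\},\qquad
\bar w_s=\frac{\sum_{r'\in\Lambda}g(r'-s)w_{r'}}{\sum_{r'\in\Lambda}g(r'-s)} .
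\end{equation}
For $\lambda=-1$ this is a Kohonen step towards the point $2v-\bar w_s$. It needs the same neighbourhood sum as (\ref{e:orig}) and stores nothing besides the weights.

To compute the mean step, fix a smooth ordered map $w$ and define
\begin{equation}
R=P(w)^\rho J,\qquad Q=R^{1/\rho}=P(w)J^{1/\rho}.
\end{equation}
Substitute $v=w(\sigma)$ and use (\ref{e:winner}) and (\ref{e:cells}). As $n\to\infty$, the mean of $\delta w/\eta$ tends to
\begin{align}
&G(Qw)-w\,GQ-\lambda\,Q\,Hw &&\text{for rule (\ref{e:orig})},\label{e:mean1}\\
&G(Qw)-w\,GQ-\lambda\,G(Q\,Hw) &&\text{for rule (\ref{e:shared})}.\label{e:mean2}
\end{align}
On smooth functions $G=1+\frac12\gamma^2\Delta+O(\gamma^4)$. If each step advances time by $\gamma^2\eta$, both rules thus have the continuum equation
\begin{equation}\label{e:pde}
\partial_tw=Dw\,\nabla Q+\frac{1+\lambda}2\,Q\,\Delta w .
\end{equation}
For $\rho=1$, its stationary form is the equation of \cite{ritter86} when $\lambda=0$, and that of \cite{claussen03} when $d=1$.

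\section{Magnification Exponent in Arbitrary Dimension}

At $\lambda=-1$ the elastic term in (\ref{e:pde}) cancels, leaving
\begin{equation}\label{e:flow}
\partial_tw=Dw\,\nabla Q .
\end{equation}
Write a variation of the map as $\delta w=Dw\,U$. The chain rule gives $\delta[P(w)^\rho]=U\cdot\nabla[P(w)^\rho]$, and Jacobi's formula gives $\delta J=J\dv U+U\cdot\nabla J$. Hence
\begin{equation}\label{e:var}
\delta w=Dw\,U\quad\Longrightarrow\quad\delta R=\dv(RU).
\end{equation}
Along (\ref{e:flow}) we have $U=\nabla Q$, so
\begin{equation}\label{e:pme}
\partial_tR=\dv(R\nabla R^{1/\rho})=\frac1{1+\rho}\,\Delta R^{1+1/\rho}.
\end{equation}
This is the porous medium equation. It is closed: $P$ and $w$ enter only through the initial value $R_0$.

For smooth positive periodic data the equation is uniformly parabolic, and the classical theory \cite{lsu,vazquez} provides a unique smooth solution for all $t\ge0$. The solution stays between $\min R_0$ and $\max R_0$, and each of its derivatives is bounded uniformly in time. Its mean is conserved and equals $Z=\int P^\rho$. By the Poincar\'e inequality,
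\[
\frac d{dt}\int(R-Z)^2=-\frac2\rho\int R^{1/\rho}|\nabla R|^2
\le-\frac{8\pi^2}\rho(\min R_0)^{1/\rho}\int(R-Z)^2 .
\]
Interpolation with the derivative bounds shows that $R\to Z$ exponentially in every $C^k$.

We now recover the map. Given a smooth ordered $w^0$, solve (\ref{e:pme}) with $R_0=P(w^0)^\rho\det Dw^0$. Let $\psi_t$ be the flow of the vector field $-\nabla R^{1/\rho}$, and put $w(t)=w^0\circ\psi_t^{-1}$. This map is ordered and satisfies $\partial_tw=Dw\,\nabla R^{1/\rho}$. By (\ref{e:var}), $P(w)^\rho J$ solves the linear equation $\partial_tz=\dv(z\nabla R^{1/\rho})$. So does $R$, with the same initial value, and the two coincide. Thus $w$ solves (\ref{e:flow}). Any smooth ordered solution has the same $R$ and is therefore the same map. Finally, the vector field decays exponentially in every $C^k$. By Gronwall's inequality all derivatives of $\psi_t$ and $\psi_t^{-1}$ stay bounded, and then (\ref{e:flow}) shows that $w(t)$ converges exponentially.

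For $\rho=1$ there is also an extremal principle. By (\ref{e:cells}), the information deficit $\ln N-I$ has the continuum limit $S=\int Q\ln Q$. From (\ref{e:var}) we get $\delta S=-\int\nabla Q\cdot U$. So (\ref{e:flow}) is the steepest descent of $S$ in the metric $\int|U|^2$, which measures displacements in the coordinates of the neural layer. Since $\int Q=1$ and $Q\ln Q\le Q(Q-1)$,
\[
\frac{dS}{dt}=-\int|\nabla Q|^2\le-4\pi^2\int(Q-1)^2\le-4\pi^2S .
\]
We have proved the following.

\begin{theorem}\label{t:cont}
Let $d\ge1$ and $\rho>0$. For every smooth ordered $w^0$, equation (\ref{e:flow}) has a unique smooth ordered solution for all $t\ge0$. It converges exponentially in every $C^k$ to an ordered map with
\[
M=\frac1J=\frac{P(w)^\rho}{\int P^\rho}.
\]
For $\rho=1$ the dynamics is a gradient ascent of the mutual information, and $S(t)\le S(0)e^{-4\pi^2t}$.
\end{theorem}

The rate $4\pi^2$ depends neither on the density nor on the dimension. In the continuum description used in \cite{claussen03}, the unmodified Winner-Enhancing rule therefore has exponent one in all dimensions. This is consistent with the nearly maximal entropy reported in \cite{claussen05} for a two-dimensional product density.

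\section{Absence of a Universal Law for $\lambda>-1$}

Let $d\ge2$ and $\kappa=(1+\lambda)/2>0$. The stationary form of (\ref{e:pde}) is then
\begin{equation}\label{e:stat}
\dv(Q^{1/\kappa}\nabla w^i)=0,\qquad i=1,\dots,d.
\end{equation}
Take $P=1+\varepsilon f$ and $w=r+u$, with $f$ and $u$ periodic and of mean zero. At $\varepsilon=0$, $u=0$, the derivative of (\ref{e:stat}) in $u$ is the Lam\'e operator $\Delta+(\kappa\rho)^{-1}\nabla\dv$. It is an isomorphism from $C^{4,1/2}$ to $C^{2,1/2}$ on fields of mean zero. The implicit function theorem gives a unique small solution $u=\varepsilon u_1+\varepsilon^2u_2+O(\varepsilon^3)$, and at first order
\[
u_1=\nabla\phi,\qquad\Delta\phi=-\alpha f,\qquad\alpha=(1/\rho+\kappa)^{-1}.
\]

If $f$ depends only on $v_1$, the same argument applies within the maps of the form $(w^1(r_1),r_2,\dots,r_d)$. For these, (\ref{e:stat}) says that $Q^{1/\kappa}J$ is constant, that is, $M\propto P^\alpha$. At $\rho=1$ this is the known exponent $2/(3+\lambda)$. Any universal law must agree with this one for values of $P$ near $1$.

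Now take $f=\cos2\pi v_1+\cos2\pi(v_1+v_2)$, and suppose that $Q^{1/\kappa}J$ is constant in $r$ along a sequence of nonzero $\varepsilon\to0$. Then (\ref{e:stat}) becomes $\Delta w=Dw\,\nabla\ln J$. Its terms of order $\varepsilon^2$ are
\[
\Delta u_2-\nabla\dv u_2=D^2\phi\,\nabla\Delta\phi-\tfrac12\nabla|D^2\phi|^2 .
\]
The left side has divergence zero. The right side has divergence
\[
|\nabla\Delta\phi|^2-|D^3\phi|^2=4\pi^2\alpha^2\sin2\pi r_1\,\sin2\pi(r_1+r_2),
\]
which is a contradiction.

\begin{theorem}\label{t:nogo}
For $d\ge2$, $\rho>0$ and $\lambda>-1$, there is no function $h$ such that $M\propto h(P)$ holds for the ordered stationary states of (\ref{e:pde}) for all smooth positive $P$.
\end{theorem}

\section{Proof of the Magnification Law for the Finite Stochastic Network}\label{s:finite}

Expanding the mean step does not show that the algorithm follows (\ref{e:flow}). The weights could develop irregularities on the scale of the neighbourhood or of the lattice. We now exclude this for the shared rule (\ref{e:shared}) with $\lambda=-1$.

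Fix $T>0$ and a smooth ordered map $w^0$, and start from $w_r=w^0(r)$. Put $m=\lfloor d/2\rfloor+3$ and $b=m+d+3$. Let $\eta_k$ be a finite or infinite deterministic sequence of learning rates, and assume
\begin{equation}\label{e:regime}
n\ge\gamma^{-6b},\qquad0<\eta_k\le\gamma^{15b},\qquad
t_k:=\gamma^2\sum_{j<k}\eta_j\le T .
\end{equation}
We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_m$ for the $L^2$ Sobolev norm of order $m$, which controls the $C^2$ norm. In this section $\gamma$ is small, and constants depend only on $d,\rho,P,w^0,T$. Dividing (\ref{e:mean2}) by $\gamma^2$ gives the drift
\[
F(w)=\gamma^{-2}\{G[Q(2w-Gw)]-w\,GQ\}.
\]
Following Strang's method for difference schemes \cite{strang}, we construct an approximate solution of $\partial_tW=F(W)$ so accurate that only linear stability is needed. The noise is handled by a martingale estimate, as is usual in stochastic approximation \cite{kushner}.

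\paragraph{An approximate solution.}
Let $w(t)$ be the solution of Theorem~\ref{t:cont}. We seek $W=w+\sum_{j=1}^{3b}\gamma^{2j}u_j$, with smooth periodic $u_j$ that are independent of $\gamma$ and vanish at $t=0$. Expand $G=e^{\gamma^2\Delta/2}$ and $Q$ by Taylor's formula and compare powers of $\gamma^2$. Each $u=u_j$ must then solve
\begin{equation}\label{e:corr}
\partial_tu=Du\,\nabla Q+Dw\,\nabla\frac{Qz}{\rho R}+f,\qquad z=\dv(R\,Dw^{-1}u),
\end{equation}
where $f$ is smooth, periodic and determined by $w,u_1,\dots,u_{j-1}$.

To solve (\ref{e:corr}), first define $z$ by the linear uniformly parabolic equation
\[
\partial_tz=\dv\Big(z\nabla Q+R\,\nabla\frac{Qz}{\rho R}+R\,Dw^{-1}f\Big),\qquad z(0)=0.
\]
Then define $u$ by the first equation of (\ref{e:corr}), which is now a linear transport equation. It remains to check that $z$ equals $\tilde z=\dv(R\,Dw^{-1}u)$. The map $w^\varepsilon=w+\varepsilon u$ satisfies
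\[
\partial_tw^\varepsilon=Dw^\varepsilon\Big(\nabla Q+\varepsilon\nabla\frac{Qz}{\rho R}+\varepsilon Dw^{-1}f+O(\varepsilon^2)\Big).
\]
Apply (\ref{e:var}) to this motion and differentiate at $\varepsilon=0$. Subtracting the equation for $z$ leaves $\partial_t(\tilde z-z)=\dv((\tilde z-z)\nabla Q)$, so $\tilde z=z$. Thus, on $[0,T]$,
\begin{equation}\label{e:approx}
W(0)=w^0,\qquad\|W-w\|_m\le C\gamma^2,\qquad\|\partial_tW-F(W)\|_m\le C\gamma^{6b}.
\end{equation}
Moreover $W$ is ordered, its Jacobian is bounded below, and each of its derivatives is bounded, all uniformly in $\gamma$.

\paragraph{Linear stability.}
In this step $Q$ is evaluated at $W$, $A=DW$, and $L=F'(W)$. Repeated indices are summed. For a perturbation $u=AU$, (\ref{e:var}) gives the variation of $Q$ as
\[
q=\dv V+(1-1/\rho)\,U\cdot\nabla Q,\qquad V=QU/\rho .
\]
Then $L=L_1+L_2$, where
\[
\gamma^2L_1u=G[Q(2-G)u]-u\,GQ,\qquad
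\gamma^2L_2u=G[q(W+HW)]-W\,Gq .
\]

For a smooth periodic multiplier $h$ we have
\begin{gather}
G(hf)=h\,Gf+\gamma^2\nabla h\cdot\nabla Gf+O(\gamma^2\|f\|),\label{e:comm1}\\
\|[G,h]\|\le C\gamma,\qquad\|[\nabla G,h]\|\le C,\qquad\|\nabla^jG\|\le C\gamma^{-j},\label{e:comm2}
\end{gather}
with errors and operator norms in $L^2$. These follow from Taylor's formula for $h$, the identity $xg=-\gamma^2\nabla g$ and Young's inequality. They also hold for $G^2$ and $G^{1/2}$, with $\gamma^2$ replaced by $2\gamma^2$ and $\gamma^2/2$. Put
\[
\mathcal E=\gamma^{-1}\|HU\|,\qquad\mathcal D=\|G^{1/2}\dv U\|,
\]
and write $\simeq$ for equality up to a term of $L^2$ norm at most $C(\|U\|+\mathcal E)$.

Let $K=2G-G^2=1-H^2$. By (\ref{e:comm1}) and $GQ=Q+O(\gamma^2)$,
\begin{align*}
L_1u&\simeq-\gamma^{-2}QH^2u+\partial_iQ\,\partial_iKu,\\
K(AU)&=A\,KU+2\gamma^2\partial_iA\,\partial_iG\,HU+O(\gamma^2\|U\|).
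\end{align*}
By (\ref{e:comm2}), $\|\partial_iG\,HU\|\le C\mathcal E$ and $[\partial_iK,A]$ is bounded. Hence
\[
A^{-1}L_1u\simeq-\gamma^{-2}QH^2U+\partial_iQ\,\partial_iKU .
\]
Take the scalar product with $U$. The first term gives $-\gamma^{-2}\langle H(QU),HU\rangle$, which is at most $-(\min Q)\mathcal E^2+C\|U\|\mathcal E$. Since $\partial_iK$ is skew-adjoint, the second gives $\frac12\langle U,[\partial_iQ,\partial_iK]U\rangle=O(\|U\|^2)$. Therefore
\begin{equation}\label{e:L1}
\langle U,A^{-1}L_1u\rangle\le-c\,\mathcal E^2+C\|U\|(\|U\|+\mathcal E).
\end{equation}

Next,
\[
\gamma^2L_2u(r)=\int_{\mathbb R^d}g(x)\,q(r+x)\,[W(r+x)-W(r)+HW(r+x)]\,dx .
\]
Because $HW=-\frac12\gamma^2\Delta W+O(\gamma^4)$ in $C^1$, the bracket equals
\[
A(r)x+\tfrac12\partial_{ij}W(r)\,(x_ix_j-\gamma^2\delta_{ij})+\theta(r,x),
\]
with $|\theta|\le C(|x|+\gamma)^3$ and $|\nabla_x\theta|\le C(|x|+\gamma)^2$. After one integration by parts in the term $\dv V$, the contribution of $\theta$ to the integral is $O(\gamma^2\|U\|)$. Using $(x_ix_j-\gamma^2\delta_{ij})g=\gamma^4\partial_{ij}g$, we find
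\[
L_2u\simeq A\nabla Gq+\tfrac12\gamma^2\partial_{ij}W\,\partial_{ij}Gq .
\]
The inequality $y^3e^{-y^2/2}\le C(1-e^{-y^2/2})$ for $y\ge0$, applied in Fourier space, gives
\[
\gamma^2\|\partial_{ij}G\dv V\|\le C\gamma^{-1}\|HV\|\le C(\|U\|+\mathcal E).
\]
The remaining part of $q$ contributes $O(\|U\|)$ to $\gamma^2\partial_{ij}Gq$. So $A^{-1}L_2u\simeq\nabla Gq$. Now $\langle U,\nabla Gq\rangle=-\langle G^{1/2}\dv U,G^{1/2}q\rangle$, and (\ref{e:comm2}) gives $G^{1/2}q=\rho^{-1}Q\,G^{1/2}\dv U+O(\|U\|)$. Therefore
\begin{equation}\label{e:L2}
\langle U,A^{-1}L_2u\rangle\le-c\,\mathcal D^2+C\|U\|(\|U\|+\mathcal E+\mathcal D).
\end{equation}

Adding (\ref{e:L1}) and (\ref{e:L2}) and completing squares yields $\langle U,A^{-1}Lu\rangle\le C\|U\|^2$. As $\partial_tA$ is bounded, every solution of $\partial_tu=Lu$ satisfies $\|u(t)\|\le C\|u(t')\|$ for $0\le t'\le t\le T$, uniformly in $\gamma$.

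For the higher norm write $L=-\gamma^{-2}(GQ)+B$, where the first term is a multiplication. All terms of $B$ contain a Gaussian convolution, and $q$ contains one derivative of $u$, so $\|Bu\|_m\le C\gamma^{-m-3}\|u\|$. The multiplier $\exp(-\gamma^{-2}\int_{t'}^tGQ)$ has uniformly bounded spatial derivatives, since each is at most a polynomial in $\tau=(t-t')/\gamma^2$ times $e^{-c\tau}$. Duhamel's formula and the $L^2$ bound now give
\begin{equation}\label{e:stab}
\|u(t)\|_m\le C\gamma^{-b}\|u(t')\|_m .
\end{equation}

\paragraph{A single learning step.}
Rule (\ref{e:shared}) makes sense for every $r\in\mathbb R^d$, provided that $s$, $a_s$ and $\bar w_s$ are still computed from the lattice. It thus defines smooth random maps
\[
y_0=w^0,\qquad y_{k+1}=y_k+\eta_k\Psi(y_k,v_k),
\]
whose values on $\Lambda$ are exactly the weights of the network.

Let $y$ lie in a small fixed $\|\cdot\|_m$-ball around some $w(t)$, $t\le T$. Then $y$ is ordered, with uniform constants. Unfolding the periodic copies and substituting $v=y(\sigma)$ gives
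\[
\bar\Psi(y)(r):=\EE_v\Psi(y,v)(r)=\int_{\mathbb R^d}P(y(\sigma))J(\sigma)\,a_s\,g(r-s)\,\big(2y(\sigma)-\bar y_s-y(r)\big)\,d\sigma .
\]
Here $s=\sigma+O(1/n)$ by (\ref{e:winner}), and $a_s=J(\sigma)^{1/\rho-1}+O(1/n)$ by the $C^2$ bound. Comparing Riemann sums with integrals gives $\bar y_s=Gy(\sigma)+O(1/(n\gamma))$. Without these three errors the integral is $\gamma^2F(y)$. Derivatives in $r$ fall only on $y(r)$ and on $g$, where each costs a factor $\gamma^{-1}$. Also $g\le\gamma^{-d}$, and $y\mapsto Q$ is smooth from $C^1$ to $C^0$, with bounded derivatives on the ball. Consequently
\begin{equation}\label{e:step}
\begin{gathered}
\|\Psi(y,v)\|_m\le C\gamma^{-b},\qquad
\|\gamma^{-2}\bar\Psi(y)-F(y)\|_m\le C\gamma^{-b}/n,\\
\|F'(y)\|+\|F''(y)\|\le C\gamma^{-b},
\end{gathered}
\end{equation}
where the last two norms are the operator norms induced by $\|\cdot\|_m$.

\paragraph{Accumulation of errors.}
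Let $k_*$ be the first $k$ with $\|y_k-W(t_k)\|_m>\gamma^{3b}$, or $\infty$ if there is none. The sum
\[
\Xi_k=\sum_{j<\min(k,k_*)}\eta_j\big(\Psi(y_j,v_j)-\bar\Psi(y_j)\big)
\]
is a martingale in a Hilbert space. By (\ref{e:regime}) and (\ref{e:step}),
\[
\EE\|\Xi_k\|_m^2\le C\gamma^{-2b}\sum_j\eta_j^2\le C\gamma^{13b-2}.
\]
By Doob's inequality, $\sup_k\|\Xi_k\|_m\le\gamma^{6b}$ except with probability at most $C\gamma^{b-2}\le\gamma$. Assume that this bound holds.

Let $x(t)$ interpolate the values $x(t_k)=y_k-\Xi_k$ linearly, and put $u=x-W$, so that $u(0)=0$. For $k<k_*$ and $t_k<t<t_{k+1}$ we have
\[
\partial_tx=\gamma^{-2}\bar\Psi(y_k),\qquad
\|y_k-x(t)\|_m\le C\gamma^{6b},\qquad
\|y_k-W(t)\|_m\le2\gamma^{3b}.
\]
Expand $F(y_k)$ about $W(t)$ and use (\ref{e:approx}) and (\ref{e:step}). In the norm $\|\cdot\|_m$,
\[
\partial_tu=Lu+O\big(\gamma^{-b}[\,n^{-1}+\gamma^{6b}+(\gamma^{3b})^2\,]\big)=Lu+O(\gamma^{5b}).
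\]
By (\ref{e:stab}) and Duhamel's formula, $\|u\|_m\le C\gamma^{4b}$ up to and including step $k_*$. If $k_*$ were finite, we would get $\|y_{k_*}-W(t_{k_*})\|_m\le C\gamma^{4b}<\gamma^{3b}$, contrary to its definition. Hence
\begin{equation}\label{e:track}
\|y_k-w(t_k)\|_m\le C\gamma^2\qquad\text{for all }k .
\end{equation}

In particular each $y_k$ is ordered, and (\ref{e:cells}) applies to it uniformly. This gives $P(w_r)^\rho/M_r=R(t_k,r)+O(\gamma^2)$ for the weights at step $k$, with $R$ the solution of (\ref{e:pme}). For $\rho=1$ it also gives $Np_r=R(t_k,r)+O(\gamma^2)$, and so $\ln N-I=S(t_k)+O(\gamma^2)$. Together with Theorem~\ref{t:cont}, this proves the main result.

\begin{theorem}\label{t:main}
Let $d\ge1$ and $\rho>0$, let $P$ be smooth, positive and periodic, and let $w^0$ be smooth and ordered. There are $C_0,c>0$, and for each $T>0$ there are $C_T,\gamma_T>0$, with the following property. Run rule (\ref{e:shared}) with $\lambda=-1$ from $w^0$, with $\gamma\le\gamma_T$ and under the conditions (\ref{e:regime}). Then, with probability at least $1-\gamma$, at every step $k$ the weights are the lattice values of an ordered map, and
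\[
\max_r\left|\frac{M_r}{P(w_r)^\rho/\int P^\rho}-1\right|\le C_0e^{-ct_k}+C_T\gamma^2 .
\]
If $\rho=1$, then on the same event $\max_r|Np_r-1|$ obeys the same bound, and
\[
I\ge\ln N-S(0)\,e^{-4\pi^2t_k}-C_T\gamma^2 .
\]
\end{theorem}

Any accuracy is reached by choosing first $T$ large and then $\gamma$ small. The number of steps required does not grow with $N$. If the learning rate decays so that $\gamma^2\sum_k\eta_k=T$, the increments are summable on this event by (\ref{e:step}). The weights then converge, and the final network satisfies the bounds with $T$ in place of $t_k$.

\paragraph{General densities.}
For the mutual information, the assumptions on $P$ can be removed by adding a little noise during training. Let $P$ be any bounded density on the unit cube, possibly with jumps or disconnected support, and keep the periodic distance. Add Gaussian noise of width $\sigma$ to each training stimulus, modulo $\mathbb Z^d$, and with probability $\delta$ replace the stimulus by a uniform one. The training density $P'$ is then smooth and positive. Let $p'_r$ be its firing probabilities. By the log-sum inequality, the information about the noiseless stimuli satisfies
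\[
\ln N-I=\sum_rp_r\ln\frac{p_r}{p'_r}+\sum_rp_r\ln(Np'_r)
\le\int P\ln\frac P{P'}+\max_r\ln(Np'_r).
\]
As $\sigma\to0$ we have $P'\to(1-\delta)P+\delta$ in $L^1$, with $P'\ge\delta$. The integral therefore tends to a limit of at most $-\ln(1-\delta)$. The last term is controlled by Theorem~\ref{t:main} with $\rho=1$. So for every bounded density, every dimension and every $\varepsilon>0$, the parameters can be chosen such that, for each sufficiently large $n$, $I\ge\ln N-\varepsilon$ with probability at least $1-\varepsilon$.

\section{Stability of the Ordered State}

The effect of sharing is easiest to see for $P=1$ and $d\ge2$. Perturb $w(r)=r$ by a shear wave $u$, with wave vector $\xi\ne0$ and $\dv u=0$, and put $\hat g=e^{-\gamma^2|\xi|^2/2}$. To first order $Q$ does not change, so (\ref{e:mean1}) and (\ref{e:mean2}) give the growth rates
\[
-\gamma^{-2}(1-\hat g)(1+\lambda)\qquad\text{and}\qquad-\gamma^{-2}(1-\hat g)(1+\lambda\hat g)
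\]
respectively. For $\lambda<-1$ and small $\gamma$, both rules have growing modes. In view of Theorem~\ref{t:nogo}, $\lambda=-1$ is thus the only value that has a universal law in $d\ge2$ and avoids this instability.

At $\lambda=-1$, the mean step (\ref{e:mean1}) of the original rule exerts no linear restoring force on any shear wave. The shared rule damps all of them, at the rate $\gamma^{-2}(1-\hat g)^2$. For fixed $\xi$ this rate vanishes as $\gamma\to0$, so the magnification is unaffected. For waves shorter than the neighbourhood it is of order $\gamma^{-2}$. This damping is the term $-c\,\mathcal E^2$ in (\ref{e:L1}).

\section{Other Approaches}

Local learning rates \cite{bauer96}, winner relaxation \cite{claussen03,claussen05} and concave-convex learning are compared by Villmann and Claussen \cite{villmann06}. They stress that the resulting laws for the Kohonen map hold only in one dimension or when the problem factorizes. Mer\'enyi, Jain and Villmann \cite{merenyi07} simulated the scheme of \cite{bauer96} on data with dependent components and found exponents different from the intended ones. Theorem~\ref{t:nogo} confirms the expected failure of universality for $\lambda>-1$, and Theorems~\ref{t:cont} and~\ref{t:main} show that it disappears once the elastic term is cancelled.

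For the Neural Gas, adjustable exponents in any dimension have been derived from a formal stationary continuum equation \cite{clauvill05}. That network has no lattice, so it does not produce a topographic map. Maximal entropy can also be pursued by Linsker's nonlocal gradient rule \cite{linsker}, by a bias in the winner selection \cite{desieno}, or by Van Hulle's rules \cite{hulle97,hulle98}, which replace the Voronoi cells by other receptive fields. Rule (\ref{e:shared}) keeps both the lattice and the Voronoi cells, and it reaches every positive exponent.

The rigorous theory of the Kohonen algorithm, most of which concerns one dimension, is reviewed in \cite{cottrell}. For quantization without a neighbourhood function, Caglioti, Golse and Iacobelli \cite{cgi} connected the dynamics of the code vectors with nonlinear diffusion, in one dimension and near the hexagonal lattice in two. Equalizing a density by the flow of a vector field goes back to Moser \cite{moser}, and diffusion is used for this purpose in cartography \cite{gastner}. The operator $2G-G^2$ is Tukey's ``twicing'' of a smoother \cite{tukey}.

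\section{Conclusions}

Enhancing the winner with $\lambda=-1$ cancels the elastic tension of the Kohonen map in every dimension. What remains in the continuum limit is a gradient ascent of the mutual information, so the Winner-Enhancing map has an extremal principle of the kind Linsker proposed. With a shared enhancement and a local gain, the finite stochastic network approximates $M\propto P^\rho$ to any accuracy. The one-dimensional range $1/2\le\rho\le1$ of \cite{claussen03} thereby extends to all $d\ge1$ and all $\rho>0$.

Theorem~\ref{t:main} assumes periodic boundaries, equal dimensions of layer and input, an ordered start such as the regular grid, and a finite but arbitrary total learning time. The powers of $\gamma$ in (\ref{e:regime}) suffice for the proof and are far too conservative to serve as practical settings. For the unshared rule (\ref{e:orig}) we have established the law for the continuum equation only. Whether its finite networks follow that equation despite the undamped shear waves remains open.

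\begin{thebibliography}{99}
\bibitem{kohonen82} T. Kohonen, Self-organized formation of topologically correct feature maps, Biol. Cybern. 43 (1982) 59--69.
\bibitem{ritter86} H. Ritter and K. Schulten, On the stationary state of Kohonen's self-organizing sensory mapping, Biol. Cybern. 54 (1986) 99--106.
\bibitem{claussen03} J. C. Claussen, Winner-relaxing and winner-enhancing Kohonen maps: Maximal mutual information from enhancing the winner, Complexity 8(4) (2003) 15--22; arXiv:cond-mat/0609513.
\bibitem{kohonen91} T. Kohonen, Self-organizing maps: Optimization approaches, in Artificial Neural Networks, North-Holland (1991) 981--990.
\bibitem{claussen05} J. C. Claussen, Winner-relaxing self-organizing maps, Neural Comput. 17 (2005); arXiv:cond-mat/0208414.
\bibitem{villmann06} T. Villmann and J. C. Claussen, Magnification control in self-organizing maps and neural gas, Neural Comput. 18 (2006); arXiv:cond-mat/0609517.
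\bibitem{merenyi07} E. Mer\'enyi, A. Jain and T. Villmann, Explicit magnification control of self-organizing maps for ``forbidden'' data, IEEE Trans. Neural Netw. 18 (2007) 786--797.
\bibitem{bauer96} H.-U. Bauer, R. Der and M. Herrmann, Controlling the magnification factor of self-organizing feature maps, Neural Comput. 8 (1996) 757--771.
\bibitem{lsu} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, AMS (1968).
\bibitem{vazquez} J. L. V\'azquez, The Porous Medium Equation: Mathematical Theory, Oxford University Press (2007).
\bibitem{strang} G. Strang, Accurate partial difference methods II: Non-linear problems, Numer. Math. 6 (1964) 37--46.
\bibitem{kushner} H. J. Kushner and D. S. Clark, Stochastic Approximation Methods for Constrained and Unconstrained Systems, Springer (1978).
\bibitem{clauvill05} J. C. Claussen and T. Villmann, Magnification control in winner relaxing neural gas, Neurocomputing 63 (2005); arXiv:cond-mat/0609516.
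\bibitem{linsker} R. Linsker, How to generate ordered maps by maximizing the mutual information between input and output signals, Neural Comput. 1 (1989) 402--411.
\bibitem{desieno} D. DeSieno, Adding a conscience to competitive learning, Proc. ICNN'88 (1988) 117--124.
\bibitem{hulle97} M. M. Van Hulle, The formation of topographic maps that maximize the average mutual information of the output responses to noiseless input signals, Neural Comput. 9 (1997) 595--606.
\bibitem{hulle98} M. M. Van Hulle, Kernel-based equiprobabilistic topographic map formation, Neural Comput. 10 (1998) 1847--1871.
\bibitem{cottrell} M. Cottrell, J.-C. Fort and G. Pag\`es, Theoretical aspects of the SOM algorithm, Neurocomputing 21 (1998); arXiv:0704.1696.
\bibitem{cgi} E. Caglioti, F. Golse and M. Iacobelli, A gradient flow approach to quantization of measures, arXiv:1412.8713; Quantization of measures and gradient flows: a perturbative approach in the 2-dimensional case, arXiv:1607.01198.
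\bibitem{moser} J. Moser, On the volume elements on a manifold, Trans. Amer. Math. Soc. 120 (1965) 286--294.
\bibitem{gastner} M. T. Gastner and M. E. J. Newman, Diffusion-based method for producing density-equalizing maps, Proc. Natl. Acad. Sci. USA 101 (2004) 7499--7504.
\bibitem{tukey} J. W. Tukey, Exploratory Data Analysis, Addison-Wesley (1977).
\end{thebibliography}

\end{document}
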